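\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Tens}{\mathcal{T}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}

\title{A short proof of non-formality for\\ the Hochschild complex of certain\\
universal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
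Bordemann, Elchinger, Gutt and Makhlouf proved that the Hochschild complex of
$\U\g$ is not $L_\infty$-formal when $\g$ is a Cartan-$3$-regular quadratic Lie
algebra or a nonabelian free Lie algebra. We give short proofs of both theorems
over any field of characteristic $0$. In the quadratic case we twist the
Hochschild complex by the Casimir element and map it to the noncommutative Weil
algebra; Kontsevich's formality theorem is not used. In the free case three
explicit derivations suffice.
\end{abstract}

\section*{Introduction}

The Hochschild cochains of an associative algebra form a differential graded Lie
algebra \cite{Ger63}. It is called \emph{formal} when it is
$L_\infty$-quasi-isomorphic to its cohomology. Kontsevich \cite{K03} established
formality for polynomial algebras. For the enveloping algebra $\U\g$ the answer
depends on the Lie algebra $\g$: it is positive for the affine Lie algebras
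$\mathfrak{gl}(m)\ltimes\K^m$ \cite{BM08} and negative for the
three-dimensional Heisenberg algebra \cite{El12}.

Bordemann, Elchinger, Gutt and Makhlouf \cite{BEGM} settled two large classes.
Their first main result \cite[Thm.~3.4]{BEGM} is that \emph{formality fails for
every finite-dimensional quadratic Lie algebra whose Cartan $3$-cocycle is not
exact}, and in particular for every nonabelian reductive Lie algebra. Their
second \cite[Thm.~4.4]{BEGM} is that \emph{formality fails for a free Lie algebra
on at least two generators}, and that one ternary bracket on cohomology then
restores the quasi-isomorphism. The purpose of this note is to prove these two
theorems by simpler means, see Theorems \ref{Thm:Quadratic} and \ref{Thm:Free}.
We do not revisit the explicit model for $\mathfrak{so}(3)$, which is a separate
theorem of \cite{BEGM}.

In the quadratic case the proof in \cite{BEGM} works over $\mathbb{C}$ and first
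replaces Hochschild cochains by polyvector fields. This step needs Kontsevich's
formality map, its twist by the linear Poisson structure, the identification of
the resulting star product with $\U\g$, and a count of derivatives in
Kontsevich's graphs. An obstruction class is then computed with Schouten
brackets.

Our proof needs none of this. We add to the Hochschild differential the operator
$\iota$ which inserts the Casimir element into a cochain. A one-line formula maps
the resulting complex to the noncommutative Weil algebra, whose odd cohomology
vanishes because its leading term is a Koszul complex. Formality would therefore
make $\iota$ exact on odd Hochschild cohomology. But the Cartan class lies in the
kernel of $\iota$ and not in its image. The only theorems quoted in this
argument are the Poincar\'e--Birkhoff--Witt theorem and the Cartan--Eilenberg
isomorphism.

In the free case, \cite{BEGM} constructs a complement to the inner derivations,
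computes a $3$-cocycle, proves it nontrivial by invariant theory, and reduces
infinite dimension to finite dimension. We use instead three derivations which
commute modulo inner derivations. On such a triple every scalar coboundary
vanishes, so one evaluation decides the question in all dimensions.

Our tools have the following origins. The noncommutative Weil algebra, the
formula for its differential and its acyclicity are due to Alekseev and
Meinrenken \cite{AM00}; see also Kostant \cite{Kos99} for the cubic Dirac
operator. We reprove the few facts needed. The comparison map is an instance of
the method of twisting cochains, for which see \cite{Pos11} and, for Hochschild
cohomology, \cite{Neg17}. Twisting an $L_\infty$-morphism by a Maurer--Cartan
element is standard \cite{K03,Dol05}; it is applied to spectral sequences for
Hochschild cohomology in \cite{vdK25}. The invariant used in the free case is a
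Lie--Massey product \cite{Ret93}. The idea of testing formality on the Casimir
element and the Cartan cocycle, or on two constant derivations and a cubic one,
comes from \cite{BEGM}. Our contribution is the exactness argument through the
Weil algebra and the choice of a commuting triple.

Section \ref{Sec:Formality} fixes conventions, and Section \ref{Sec:Twist}
contains two general lemmas. Quadratic Lie algebras are treated in Section
\ref{Sec:Finite}. Free Lie algebras are treated in Section \ref{Sec:Free}, which
depends only on Section \ref{Sec:Formality}.

\section{Kontsevich formality}\label{Sec:Formality}

\subsection{The Hochschild complex}

Throughout, $\K$ is a field of characteristic $0$. For an associative algebra
$(A,\mu)$ put $C^k=\Hom(A^{\otimes k},A)$ for $k\geq0$, $C^k=0$ for $k<0$, and
$C=\bigoplus_k C^k$. The Hochschild coboundary of $f\in C^k$ is
\begin{equation}\label{Eq:Hoch}
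\begin{split}
(\partial f)(a_0,\dots,a_k)={}&a_0f(a_1,\dots,a_k)
 +(-1)^{k+1}f(a_0,\dots,a_{k-1})a_k\\
 &+\sum_{i=1}^k(-1)^if(a_0,\dots,a_{i-1}a_i,\dots,a_k).
\end{split}
\end{equation}
We write $H=\bigoplus_kH^k$ for its cohomology; $H^0$ is the centre of $A$. For
$a\in A$ define $\iota_a:C^k\to C^{k-1}$ by
\begin{equation}\label{Eq:Iota}
(\iota_af)(a_1,\dots,a_{k-1})
 =\sum_{i=1}^k(-1)^{i-1}f(a_1,\dots,a_{i-1},a,a_i,\dots,a_{k-1}).
\end{equation}
With $C^k$ placed in degree $k-1$, the Gerstenhaber bracket $[~,~]$ and the
differential $b=[\mu,~]$ make $C$ a differential graded Lie algebra
\cite{Ger63}. We need only that the bracket is the commutator on $C^1$, and that
\begin{equation}\label{Eq:Signs}
bf=(-1)^{k-1}\partial f,\qquad [a,f]=(-1)^k\iota_af
\qquad(f\in C^k,\ a\in C^0).
\end{equation}
In particular $ba=\ad_a$, and $[f,a]=f(a)$ for $f\in C^1$. From now on the
degree and the parity of an element of $C^k$ or $H^k$ are those of $k$.

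\subsection{The formality equations}

Put $\{f,g\}=(-1)^k[f,g]$ for $f\in C^k$, and use the same notation on $H$. An
$L_\infty$-morphism from the graded Lie algebra $H$ to $C$ is a sequence of
graded symmetric multilinear maps
\begin{equation}\label{Eq:Degrees}
\varphi_n:H^{k_1}\times\dots\times H^{k_n}\longrightarrow
C^{k_1+\dots+k_n+2-2n},\qquad n\geq1,
\end{equation}
such that
\begin{equation}\label{Eq:Linfty}
\begin{split}
b\varphi_n(x_1,\dots,x_n)
&+\sum_{\{I,J\}}\pm\{\varphi_{|I|}(x_I),\varphi_{|J|}(x_J)\}\\
&=\sum_{i<j}\pm\varphi_{n-1}
 \big(\{x_i,x_j\},x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_n\big).
\end{split}
\end{equation}
The first sum runs over the unordered partitions of $\{1,\dots,n\}$ into two
nonempty sets, and the signs are the Koszul signs of the permutations of the
$x_i$.

The complex $C$ is \emph{formal} if there is such a morphism for which
$\varphi_1$ induces an isomorphism in cohomology. By the equation for $n=2$ this
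isomorphism is a Lie algebra automorphism of $H$. Composing with its inverse, we
may and shall assume that $\varphi_1(x)$ is a cocycle representing $x$.

\section{Twisting by a central element}\label{Sec:Twist}

The complexes in this section are $\Z/2$-graded spaces $M$ with an odd map $D$
of square zero. We suppose in addition that $M=\bigoplus_{m\in\Z}M_m$, where the
$M_m$ are $\Z/2$-graded subspaces which vanish for $m\ll0$, and that
$DM_m\subset\bigoplus_{l\leq m+1}M_l$. The component $D_0:M_m\to M_{m+1}$ of $D$
is again a differential, possibly zero. We call it the \emph{leading term}.

\begin{lemma}\label{Lem:Leading}
Let $(M,D)$ and $(M',D')$ be as above.
\begin{enumerate}
\item If all $D_0$-cocycles of a given parity are $D_0$-exact, then all
$D$-cocycles of that parity are $D$-exact.
\item Let $\Theta:M\to M'$ be an even chain map with
$\Theta M_m\subset\bigoplus_{l\leq m}M'_l$. If its component $\Theta_0$ of
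degree $0$ is a quasi-isomorphism $(M,D_0)\to(M',D'_0)$, then $\Theta$ is a
quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Let $w$ be a $D$-cocycle of that parity, with top component
$w_m\in M_m$. Then $D_0w_m=0$, so $w_m=D_0v$ for some $v\in M_{m-1}$ of the
opposite parity. The cocycle $w-Dv$ has smaller top degree, and we conclude by
induction.

\textbf{2.} Apply the first part to the mapping cone of $\Theta$, with $M_m$
placed in degree $m-1$. Its leading term is the differential of the cone of
$\Theta_0$, which is acyclic.
\end{proof}

Let $c\in A$ be central, and put $\iota=\iota_c$ and $z=-c$. By
\eqref{Eq:Signs},
\begin{equation}\label{Eq:Twisted}
b+[z,~]=(-1)^{k-1}(\partial+\iota)\qquad\text{on }C^k.
\end{equation}
Since $bz=0$ and $[z,z]=0$, this operator has square zero. Hence
$(C,\partial+\iota)$ is a complex. So is $(H,\iota)$, where $\iota$ also denotes
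the induced map $H^k\to H^{k-1}$.

\begin{lemma}\label{Lem:Twist}
If $C$ is formal, there is a chain map $\Psi:(H,\iota)\to(C,\partial+\iota)$
which is the sum of $\varphi_1$ and of maps of degrees $-2,-4,\dots$
\end{lemma}

\begin{proof}
Write $z^n$ for $n$ arguments equal to $z$. We have $\varphi_1(z)=z$, and
$\varphi_j(z^j)\in C^{2-2j}=0$ for $j\geq2$. As $z$ is even and $\{z,z\}=0$,
equation \eqref{Eq:Linfty} for the arguments $(z^n,x)$ reads
\[
b\varphi_{n+1}(z^n,x)+n\big[z,\varphi_n(z^{n-1},x)\big]
 =n\,\varphi_n\big(z^{n-1},[z,x]\big).
\]
Define
\[
\Psi(x)=\sum_{n\geq0}\frac1{n!}\,\varphi_{n+1}(z^n,x).
\]
For $x\in H^k$ the $n$th term lies in $C^{k-2n}$, so the sum is finite. Dividing
the above equation by $n!$ and summing gives
$(b+[z,~])\circ\Psi=\Psi\circ[z,~]$. Since $\Psi$ preserves parity, the sign in
\eqref{Eq:Twisted} cancels, and $(\partial+\iota)\Psi=\Psi\iota$.
\end{proof}

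\section{Finite-dimensional Lie algebras}\label{Sec:Finite}

Let $\g$ be a finite-dimensional Lie algebra with basis $(e_i)$ and dual basis
$(\theta_i)$, and take $A=\U\g$. The Chevalley--Eilenberg differential on
$\Lambda\g^*$ is the odd derivation $\delta$ with
$(\delta\theta)(\xi,\eta)=-\theta([\xi,\eta])$ for $\theta\in\g^*$. With
coefficients in the adjoint module $A$ it is
\[
\delta(a\otimes\omega)
 =\sum_i(e_ia-ae_i)\otimes\theta_i\wedge\omega+a\otimes\delta\omega .
\]
The theorem of Cartan and Eilenberg \cite[Ch.~XIII, \S\S5, 7]{CE56} states that
the antisymmetrization map
\begin{equation}\label{Eq:CE}
F(f)=\sum_{i_1,\dots,i_k}f(e_{i_1},\dots,e_{i_k})\otimes
 \theta_{i_1}\wedge\dots\wedge\theta_{i_k}
\end{equation}
is a quasi-isomorphism $(C,\partial)\to(A\otimes\Lambda\g^*,\delta)$.

\subsection{Quadratic Lie algebras}

Suppose that $\g$ is \emph{quadratic}, that is, equipped with a nondegenerate
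invariant symmetric bilinear form $\kappa$. Its \emph{Cartan cocycle} is
$\Omega(\xi,\eta,\zeta)=\kappa(\xi,[\eta,\zeta])$. Following \cite{BEGM}, we
call $\g$ \emph{Cartan-$3$-regular} if $\Omega$ is not exact in
$(\Lambda\g^*,\delta)$.

Choose the basis orthogonal, and put $\lambda_i=\kappa(e_i,e_i)^{-1}$. The
Casimir element $c=\sum_i\lambda_ie_i^2$ is central in $A$, and we let
$\iota=\iota_c$. Denote the interior product by $\ctr$. Since
$\theta_i=\lambda_i\kappa(e_i,~)$, we have
\begin{equation}\label{Eq:Omega}
\lambda_i\,e_i\ctr\Omega=-\delta\theta_i .
\end{equation}

Let $\Cl$ be the Clifford algebra with odd generators $\theta_i$ and relations
$\theta_i^2=\lambda_i$, $\theta_i\theta_j=-\theta_j\theta_i$ for $i\neq j$. We
identify it with $\Lambda\g^*$ as a vector space, by matching
$\theta_I=\theta_{i_1}\cdots\theta_{i_k}$ with
$\theta_{i_1}\wedge\dots\wedge\theta_{i_k}$ for $I=\{i_1<\dots<i_k\}$. For
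$\omega\in\Lambda^k\g^*$ the relations give
\begin{equation}\label{Eq:Clifford}
\theta_i\,\omega=\theta_i\wedge\omega+\lambda_i\,e_i\ctr\omega,\qquad
(-1)^k\omega\,\theta_i=\theta_i\wedge\omega-\lambda_i\,e_i\ctr\omega .
\end{equation}
The \emph{noncommutative Weil algebra} \cite{AM00} is $W=A\otimes\Cl$. Degree in
$W$ means exterior degree unless stated otherwise, and brackets in $W$ are graded
commutators. Put
\[
\tau=\sum_ie_i\otimes\theta_i,\qquad d=-\tfrac12[1\otimes\Omega,~],\qquad
D=d+[\tau,~].
\]
Thus $d$ is an odd derivation which acts on the factor $\Cl$ only.

\begin{lemma}\label{Lem:Weil}
We have $d\tau+\tau^2=c\otimes1$. Moreover $D=\delta+Q+R$, where
\begin{equation}\label{Eq:Q}
Q(a\otimes\omega)=\sum_i\lambda_i(e_ia+ae_i)\otimes e_i\ctr\omega
\end{equation}
has degree $-1$, and $R$ has degree $-3$ and acts on the factor $\Cl$ only.
\end{lemma}

\begin{proof}
By \eqref{Eq:Clifford} and \eqref{Eq:Omega},
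$d\theta_i=-\lambda_i\,e_i\ctr\Omega=\delta\theta_i$. Hence
\[
d\tau=-\sum_{i<j}[e_i,e_j]\otimes\theta_i\theta_j,\qquad\text{while}\qquad
\tau^2=c\otimes1+\sum_{i<j}[e_i,e_j]\otimes\theta_i\theta_j .
\]
This proves the first formula.

Next, $[\theta_I,\theta_J]=\big(1-(-1)^{|I\cap J|}\big)\theta_I\theta_J$, and
$\theta_I\theta_J$ has degree $|I|+|J|-2|I\cap J|$. Taking $|I|=3$, we see that
$d$ has components of degrees $+1$ and $-3$ only. Call the second one $R$. The
first one is a derivation for $\wedge$, which is the top-degree part of the
Clifford product. It agrees with $\delta$ on the $\theta_i$, so it equals
$\delta$ on $\Lambda\g^*$. Finally \eqref{Eq:Clifford} gives
\[
[\tau,a\otimes\omega]
 =\sum_i(e_ia-ae_i)\otimes\theta_i\wedge\omega+Q(a\otimes\omega).\qedhere
\]
\end{proof}

We now replace the exterior product in \eqref{Eq:CE} by the Clifford product:
\begin{equation}\label{Eq:T}
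T:C\to W,\qquad
T(f)=\sum_{i_1,\dots,i_k}f(e_{i_1},\dots,e_{i_k})\otimes
 \theta_{i_1}\cdots\theta_{i_k}.
\end{equation}
Then $T$ is the sum of $F$ and of maps of degrees $-2,-4,\dots$

\begin{lemma}\label{Lem:T}
We have $T(\partial+\iota)=DT$ and $D^2=0$.
\end{lemma}

\begin{proof}
Extend $f\in C^k$ to arguments in $W$ by
\[
f(a_1\otimes\omega_1,\dots,a_k\otimes\omega_k)
 =f(a_1,\dots,a_k)\otimes\omega_1\cdots\omega_k ,
\]
so that $Tf=f(\tau,\dots,\tau)$. Formulas \eqref{Eq:Hoch} and \eqref{Eq:Iota}
remain valid for such arguments. They give
\[
T(\partial f+\iota f)=[\tau,Tf]+\sum_{i=1}^k(-1)^{i-1}
 f(\tau,\dots,\tau,\;c\otimes1-\tau^2,\;\tau,\dots,\tau),
\]
with $c\otimes1-\tau^2$ in the $i$th place. This entry is $d\tau$ by Lemma
\ref{Lem:Weil}, so the sum is $d(Tf)$ by the Leibniz rule.

The $e_i$ are linearly independent in $A$, so the values
$f(e_{i_1},\dots,e_{i_k})$ can be prescribed at will and $T$ is surjective.
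Hence $D^2=0$ follows from $(\partial+\iota)^2=0$.
\end{proof}

\begin{lemma}\label{Lem:Acyclic}
Every odd cocycle of $(W,D)$ is exact.
\end{lemma}

\begin{proof}
Identify $A$ with the symmetric algebra $\Sym\g$ by the
Poincar\'e--Birkhoff--Witt basis, and for this proof grade $W$ by polynomial
degree. Neither $\delta$ nor $R$ raises this degree. So by \eqref{Eq:Q} the
leading term of $D$ is the Koszul differential
\[
Q_0(p\otimes\omega)=2\sum_i\lambda_i\,e_ip\otimes e_i\ctr\omega .
\]
With $h(p\otimes\omega)=\sum_i(2\lambda_i)^{-1}
\frac{\partial p}{\partial e_i}\otimes\theta_i\wedge\omega$, the operator
$Q_0h+hQ_0$ is multiplication by $m+k$ on $\Sym^m\g\otimes\Lambda^k\g^*$. This
number is nonzero for odd $k$. Thus odd $Q_0$-cocycles are exact, and the first
part of Lemma \ref{Lem:Leading} applies.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{Thm:Quadratic}
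Let $\g$ be a finite-dimensional Cartan-$3$-regular quadratic Lie algebra over a
field of characteristic $0$. Then the Hochschild complex of $\U\g$ is not
$L_\infty$-formal.
\end{theorem}

\begin{proof}
Suppose that it is formal. Lemmas \ref{Lem:Twist} and \ref{Lem:T} give a chain
map
\[
\Theta=T\Psi:(H,\iota)\longrightarrow(W,D),\qquad
\Theta=\Theta_0+\Theta_1+\cdots,
\]
where $\Theta_j$ has degree $-2j$ and $\Theta_0=F\varphi_1$. The leading terms
of $\iota$ and $D$ are $0$ and $\delta$. By the Cartan--Eilenberg theorem,
$\Theta_0$ identifies $H$ with the cohomology $H_{CE}(\g,A)$ of $(W,\delta)$. So
$\Theta$ is a quasi-isomorphism by the second part of Lemma \ref{Lem:Leading}.
Lemma \ref{Lem:Acyclic} now shows that
\begin{equation}\label{Eq:Exact}
H^4\xrightarrow{\ \iota\ }H^3\xrightarrow{\ \iota\ }H^2
\qquad\text{is exact.}
\end{equation}
The terms of degree $0$ in $D^2=0$ and those of degree $-1$ in
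$\Theta\iota=D\Theta$ read
\[
\delta Q+Q\delta=0,\qquad \Theta_0\iota=Q\Theta_0+\delta\Theta_1 .
\]
Hence $Q$ acts on $H_{CE}(\g,A)$, and this action corresponds to $\iota$ on $H$.

By \eqref{Eq:Q} and \eqref{Eq:Omega}, the cochain
$Q(1\otimes\Omega)=-2\sum_ie_i\otimes\delta\theta_i$ is the map
$(\xi,\eta)\mapsto2[\xi,\eta]$. On the other hand $\tau$ is the inclusion
$\g\to A$, so
$(\delta\tau)(\xi,\eta)=[\xi,\eta]-[\eta,\xi]-[\xi,\eta]=[\xi,\eta]$. Thus
\begin{equation}\label{Eq:QOmega}
Q(1\otimes\Omega)=2\,\delta\tau ,
\end{equation}
and $Q$ kills the class of $1\otimes\Omega$. By \eqref{Eq:Exact} there are
$\alpha,\beta\in W$ with
\[
1\otimes\Omega=Q\alpha+\delta\beta .
\]
Let $\varepsilon:A\to\K$ be the algebra morphism which vanishes on $\g$. The map
$\varepsilon\otimes\mathrm{id}:W\to\Lambda\g^*$ commutes with $\delta$, and by
\eqref{Eq:Q} it kills the image of $Q$. Therefore
$\Omega=\delta\big((\varepsilon\otimes\mathrm{id})\beta\big)$, contrary to
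Cartan-$3$-regularity.
\end{proof}

\begin{remark}
By \eqref{Eq:QOmega} and $Q\tau=2c\otimes1$, the element
$D(1\otimes\Omega-2\tau)$ equals $-4c\otimes1$ plus a scalar. So the phenomenon
behind the theorem is Cartan's transgression \cite{Car51} of $\Omega$ to the
Casimir element. Our argument uses all the maps $\varphi_n$ at once. Unlike the
proof in \cite{BEGM}, it does not tell at which $n$ the equations
\eqref{Eq:Linfty} first become unsolvable.
\end{remark}

\subsection{Reductive Lie algebras}

\begin{cor}
If $\g$ is a nonabelian reductive Lie algebra, the Hochschild complex of $\U\g$
is not $L_\infty$-formal.
\end{cor}

\begin{proof}
Write $\g=\mathfrak{z}\oplus\mathfrak{l}$ with $\mathfrak{z}$ central and
$\mathfrak{l}\neq0$ semisimple. Take for $\kappa$ the orthogonal sum of a
nondegenerate symmetric form on $\mathfrak{z}$ and the Killing form of
$\mathfrak{l}$. The restriction of $\Omega$ to $\mathfrak{l}$ is a nonzero
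invariant form. If it were exact, it would have an invariant primitive by
complete reducibility. But $\delta$ vanishes on invariant forms. Hence $\g$ is
Cartan-$3$-regular.
\end{proof}

\begin{remark}
Non-formality of the complex $\Sym\g\otimes\Lambda\g^*$ with the Schouten
bracket, also obtained in \cite{BEGM}, follows in the same way and without $T$.
The construction of $\Psi$ applies to any differential graded Lie algebra
concentrated in degrees $\geq-1$. For $z=\sum_i\lambda_ie_i^2\in\Sym\g$, the
Schouten bracket $[z,~]$ is $Q_0$ up to a sign depending on the degree. The
proofs of Lemma \ref{Lem:Acyclic} and Theorem \ref{Thm:Quadratic} then apply
with $\Sym\g$, $Q_0$, $\Psi$ in place of $A$, $Q$, $\Theta$.
\end{remark}

\section{Free Lie algebras}\label{Sec:Free}

Let $V$ be a vector space of dimension at least $2$, possibly infinite, and fix
a basis containing two distinct vectors $x$ and $y$. The enveloping algebra of
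the free Lie algebra on $V$ is the tensor algebra $A=\Tens V$. The standard
bimodule resolution
\[
0\to A\otimes V\otimes A\to A\otimes A\to A\to0
\]
gives $H^k=0$ for $k\geq2$, see \cite[Ch.~IX]{CE56}. An element commuting with
$x$ is a polynomial in $x$, and likewise for $y$, so $H^0=\K$. Finally, $H^1$
consists of the derivations modulo the inner ones.

Let $X_1,X_2,X_3$ be derivations of $A$ whose classes in $H^1$ commute. Choose
$a_{ij}\in A$ with $[X_i,X_j]=\ad_{a_{ij}}$, and put
\[
J(X_1,X_2,X_3)=X_1(a_{23})+X_2(a_{31})+X_3(a_{12}).
\]

\begin{lemma}\label{Lem:Massey}
The element $J(X_1,X_2,X_3)$ depends only on the classes of the $X_i$ in $H^1$.
It vanishes if the Hochschild complex of $A$ is formal.
\end{lemma}

\begin{proof}
The $a_{ij}$ are determined up to scalars, and derivations kill scalars. If
$X_1$ is replaced by $X_1+\ad_p$, we may replace $a_{12}$ by $a_{12}-X_2(p)$ and
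$a_{31}$ by $a_{31}+X_3(p)$. Then $J$ changes by
\[
[p,a_{23}]+[X_2,X_3](p)=[p,a_{23}]+[a_{23},p]=0 .
\]
By cyclic symmetry the first statement follows.

Suppose that the complex is formal, and let $x_i\in H^1$ be the class of $X_i$.
By the first statement we may take $X_i=\varphi_1(x_i)$. Since the $x_i$
commute, \eqref{Eq:Linfty} for $n=2$ says that
$b\varphi_2(x_i,x_j)=[X_i,X_j]$. So we may take $a_{ij}=\varphi_2(x_i,x_j)$,
which is antisymmetric in $i,j$. As $\varphi_3(x_1,x_2,x_3)\in C^{-1}=0$, the
equation for $n=3$ reads
\[
0=\{X_1,a_{23}\}-\{X_2,a_{13}\}+\{X_3,a_{12}\}=-J(X_1,X_2,X_3).\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:Free}
Let $V$ be a vector space of dimension at least $2$ over a field of
characteristic $0$.
\begin{enumerate}
\item The Hochschild complex of $\Tens V$ is not $L_\infty$-formal.
\item Its cohomology carries an $L_\infty$-structure $d_2+d_3$, with
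$d_2\neq0$, $d_3\neq0$ and no other Taylor coefficients, from which there is an
$L_\infty$-quasi-isomorphism to the Hochschild complex.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} A derivation of $\Tens V$ is determined by its values on $V$, and
these are arbitrary. Let $X_1$ send $x$ to $1$ and the other basis vectors to
$0$. Let $X_2$ do the same for $y$. Define $X_3$ by
\[
X_3(v)=(yv-vy)\,x\qquad(v\in V).
\]
For $i=1,2$ the derivation $X_i$ maps $V$ to scalars. Hence $[X_1,X_2]=0$, and
for $v\in V$ we have $X_3X_i(v)=0$ and $X_i(yv-vy)=0$. It follows that
$[X_i,X_3](v)=(yv-vy)\,X_i(x)$, that is,
\[
[X_1,X_3]=\ad_y,\qquad[X_2,X_3]=0 .
\]
With $a_{12}=a_{23}=0$ and $a_{31}=-y$ we obtain
$J(X_1,X_2,X_3)=X_2(-y)=-1$. By Lemma \ref{Lem:Massey} the complex is not
formal.

\textbf{2.} We use the minimal model theorem \cite[\S4.5]{K03},
\cite[\S10.3]{LV12}: the cohomology of a differential graded Lie algebra carries
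an $L_\infty$-structure $(d_n)_{n\geq2}$, with $d_2$ the induced bracket, from
which there is an $L_\infty$-quasi-isomorphism to that algebra. In our grading
$d_n$ maps $H^{k_1}\times\dots\times H^{k_n}$ to $H^{k_1+\dots+k_n+3-2n}$. Only
$k_i\leq1$ occurs, so the last degree is at most $3-n$, and $d_n=0$ for
$n\geq4$. By the first part, $d_3\neq0$.

Finally, let $N$ be the derivation which is the identity on $V$. Then
$[X_1,N]=X_1$. This derivation is not inner, because $X_1(x)=1$ while
commutators have no constant term. Hence $d_2\neq0$.
\end{proof}

\end{document}
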